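\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hN}{\overline{h}_N}
\DeclareMathOperator{\fix}{Fix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Finite Periodic Data Rigidity for Two-Dimensional Anosov Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Suppose that a topological conjugacy $h$ between two $C^2$ area-preserving Anosov diffeomorphisms of $\T$ matches their stable and unstable Jacobians at the points of one period $N$. O'Hare proved that the two maps are then smoothly conjugate up to an error which is exponentially small in $N$, with uniform constants. We give a short and elementary proof, in which the approximate conjugacy is the convolution of $h$ with a bump function. The main step is a maximum principle for ratios of arc lengths. The proof uses no invariant measures, symbolic dynamics or regularity of holonomies, and it does not need the maps to preserve area.
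\end{abstract}

\section{Introduction}

Consider Anosov diffeomorphisms $f,g$ of $\T$ and a homeomorphism $h$ with $hf=gh$. Write $D_uf$ and $D_sf$ for the norms of $Df$ on the unstable and stable lines. If $h$ is a diffeomorphism, then the chain rule gives
\begin{equation}\label{eq:data}
D_uf^N(p)=D_ug^N(h(p)),\qquad D_sf^N(p)=D_sg^N(h(p))\qquad\text{for all }p\in\fix(f^N)
\end{equation}
for every $N\ge1$. By the work of de la Llave, Marco and Moriy\'on \cite{MM87,dlL87,dlL92}, the converse also holds: these equalities, taken over all $N$, force $h$ to be smooth. The analogous result for expanding circle maps is due to Shub and Sullivan \cite{SS85}.

O'Hare asked what can be said when \eqref{eq:data} is known for only one large $N$. He treated expanding circle maps in \cite{OH23} and area-preserving Anosov diffeomorphisms of $\T$ in \cite{OH24}. We give a new proof of the main theorem of \cite{OH24}, in the following stronger form.

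\begin{theorem}\label{thm:main}
Let $L$ be a hyperbolic automorphism of $\T$. Let $\mathcal U$ be a $C^2$ bounded set of $C^2$ diffeomorphisms homotopic to $L$ whose $C^1$ closure consists of Anosov diffeomorphisms. There are constants $\alpha,\lambda_0,\lambda_1\in(0,1)$ and $C_0,C_1,C_2>0$, depending only on $\mathcal U$, with the following property. Let $f,g\in\mathcal U$, let $h$ be a homeomorphism homotopic to the identity with $hf=gh$, and suppose that \eqref{eq:data} holds for some $N\geq1$. Then there is a $C^\infty$ diffeomorphism $\hN$ of $\T$ such that, with $f_N:=\hN^{-1}g\hN$,
\[
d_{C^0}(h,\hN)<C_0\lambda_0^N,\qquad d_{C^0}(h^{-1},\hN^{-1})<C_0\lambda_0^N,\qquad d_{C^1}(f,f_N)<C_1\lambda_1^N.
\]
Moreover, the $C^{1+\alpha}$ norms of $\hN$ and $\hN^{-1}$ are at most $C_2$.
\end{theorem}

\begin{rem}
The ``closed and bounded'' sets of \cite[Theorem 1.1]{OH24} are understood there to be $C^2$ bounded and $C^1$ compact \cite[Section 2.1]{OH24}, so they satisfy our hypothesis. That theorem also assumes preservation of area. The estimates without this assumption were left open in \cite[Remark 1]{OH24}.
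\end{rem}

The only earlier proof we know is the original one. It builds $\hN$ from conditional SRB measures, one foliation at a time, using weighted averages of $C^{1+\alpha}$ holonomies and Journ\'e's lemma. It then compares $\hN$ with $h$ through an effective equidistribution theorem for periodic orbits, which rests on Markov partitions and a uniform spectral gap. We need none of these tools. We show that $h$ already behaves like a $C^{1+\alpha}$ map above an exponentially small scale, and we mollify it at that scale.

The proof has three steps. First, by closing up pseudo-orbits of length exactly $N$, we find a function $u$ which approximately solves the cohomological equation relating the unstable Jacobians of $f$ and $g$.

Second, we consider the factor by which $h$ stretches a short unstable arc, divided by $e^u$. This ratio is almost invariant under the dynamics, and its value on an arc is almost a weighted average of its values on the pieces of a subdivision. So if it is almost maximal on one arc, it is almost maximal on all subarcs that are not too short. Iterates of these subarcs pass close to any given arc, and hence the ratio is almost constant. This maximum principle replaces equidistribution.

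Third, we combine the two directions into an expansion
\[
h(y)=h(x)+A(x)(y-x)+O\bigl(|y-x|^{1+\alpha}+\lambda_0^N\bigr),
\]
with $A$ and $A^{-1}$ bounded. All the assertions about the mollification of $h$ follow from it by calculus.

Several of these ideas have precedents. The first step is a finite version of the theorem of Liv\v{s}ic \cite{Liv72}. Such versions were proved for flows by S.~Katok \cite{Kat90}, by Gou\"ezel and Lefeuvre \cite{GL21}, and by DeWitt, Durham, Marshall Reber and O'Hare \cite{DDMO26}. Like the last of these, we use orbits that leave and return to a fixed closed orbit. Our task is easier because $u$ need not even be continuous. Passing from the cohomological equation to Lipschitz bounds along leaves, and then to differentiability, is a familiar route when all periodic data agree; see Gogolev and Guysinsky \cite{GG08}. The principle that a function is almost affine where it almost attains its Lipschitz constant is classical (see for instance \cite{BJLPS99}), and extremal length ratios were used in circle dynamics by Adamski, Hu, Jiang and Wang \cite{AHJW21}.

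Section \ref{sec:prelim} lists the three textbook facts that we quote and derives uniform versions of some standard estimates. Section \ref{sec:construction} contains the maximum principle and the construction of $\hN$. The $C^0$ and $C^1$ estimates follow in Sections \ref{sec:C0} and \ref{sec:C1}. The finite Liv\v{s}ic theorem is proved in Section \ref{sec:livsic}.

\section{Preliminaries}\label{sec:prelim}

A constant is \emph{uniform} if it depends only on $\mathcal U$. The letters $c,C$ denote positive uniform constants that may change from line to line, and the constants in $O(\cdot)$ are uniform. We use the same letter for a map of $\T=\R^2/\Z^2$ and for a lift of it, and we write $d$ for the flat distance on $\T$. We may assume that $L\in\mathcal U$.

\subsection{Anosov Diffeomorphisms}

We use the following facts about a $C^1$ Anosov diffeomorphism $f_0$ of $\T$ homotopic to $L$.
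\begin{enumerate}
\item[(A)] There are $B_0\geq1$ and $\nu<1$ such that every $f$ in a $C^1$ neighborhood of $f_0$ is Anosov, the angle between its invariant line fields $E^s_f,E^u_f$ is at least $1/B_0$, and
\[
\|Df^n|_{E^s_f}\|,\ \|Df^{-n}|_{E^u_f}\|\le B_0\nu^n\qquad(n\ge0).
\]
These line fields are tangent to the stable and unstable foliations, which have $C^1$ leaves and are respected by topological conjugacies \cite[Section 6.4]{KH95}.
\item[(B)] Given $\delta>0$, every $f$ sufficiently $C^1$ close to $f_0$ equals $\kappa f_0\kappa^{-1}$ for a homeomorphism $\kappa$ with $d_{C^0}(\kappa^{\pm1},\id)<\delta$ \cite[Theorem 18.2.1]{KH95}.
\item[(C)] There is a homeomorphism $F_0$ homotopic to the identity with $F_0L=f_0F_0$ \cite{Fra69,Man74}.
\end{enumerate}

The $C^1$ closure $\overline{\mathcal U}$ is compact by the Arzel\`a--Ascoli theorem. Hence the constants in (A) can be taken uniform, and the inverses of the elements of $\mathcal U$ satisfy the hypotheses of Theorem \ref{thm:main} with $L^{-1}$ in place of $L$.

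For the rest of this section, let $f\in\mathcal U$ and let $F$ be any homeomorphism homotopic to the identity with $FL=fF$. The next lemma is standard for a single $f$ \cite[Section 19.1]{KH95}. We include the proof for the sake of uniformity.

\begin{lemma}\label{lem:holder}
The line fields $E^s_f,E^u_f$ and the maps $F,F^{-1}$ are H\"older continuous, with uniform exponent and constant.
\end{lemma}

\begin{proof}
Choose a uniform $B>1$ which is a Lipschitz constant for $f^{\pm1}$ and $L^{\pm1}$ and satisfies $\|D_xf^n-D_yf^n\|\le B^nd(x,y)$ for $n\geq0$. This is possible by the chain rule and the $C^2$ bound. Let $v\in E^s_f(x)$ be a unit vector, and let $v^u$ be its unstable component in the splitting at $y$. By (A),
\[
c|v^u|\le|D_yf^nv^u|\le B^nd(x,y)+C\nu^n.
\]
Taking $B^n$ comparable to $d(x,y)^{-1/2}$ proves the claim for $E^s_f$. For $E^u_f$, use $f^{-1}$.

By (A) there is a uniform $m$ such that each tangent vector is stretched at least threefold by $Df^m$ or by $Df^{-m}$. By the $C^2$ bound there is a uniform $\delta_0>0$ such that the distance between any two $\delta_0$-close points is at least doubled by $f^m$ or by $f^{-m}$. Using this $n$ times gives
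\begin{equation}\label{eq:expansive}
d(f^ix,f^iy)\le\delta_0\ \text{ for all }|i|\le mn\quad\Longrightarrow\quad d(x,y)\le2^{-n}\delta_0.
\end{equation}

We claim that, for a uniform $\delta_1>0$, both $F$ and $F^{-1}$ send $\delta_1$-close points to $\delta_0$-close points. The choice of $F$ does not matter here, because two choices differ by precomposition with a translation. Indeed, if $P$ is periodic and $\id+P$ commutes with $L$ on $\T$, then $L^n(P(\xi)-P(\eta))=P(L^n\xi)-P(L^n\eta)$ is bounded for $n\in\Z$, so $P$ is constant. Now let $f_0\in\overline{\mathcal U}$ and take $F_0$ from (C). Choose a small $\delta\le\delta_0/3$ such that $F_0^{\pm1}$ send $3\delta$-close points to $(\delta_0/3)$-close points. For $f$ near $f_0$, take $F=\kappa F_0$ with $\kappa$ from (B). The claim then holds with $\delta_1=\delta$, and finitely many such neighborhoods cover $\overline{\mathcal U}$.

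By the claim and \eqref{eq:expansive}, which holds for $L$ as well as for $f$, the maps $F^{\pm1}$ send $\delta_1B^{-mn}$-close points to $2^{-n}\delta_0$-close points for every $n\geq0$. This is a uniform H\"older bound.
\end{proof}

By subdividing segments, the same bounds hold for lifts and pairs of points at distance at most $1$.

\subsection{The Linear Model}

Let $e_u,e_s$ be unit eigenvectors of $L$, with eigenvalues of modulus $\Lambda>1$ and $\Lambda^{-1}$. For a function $\varphi$ on $\T$, put $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ L^i$.

\begin{lemma}\label{lem:connect}
There is $C_L\ge1$, depending only on $L$, such that for all $\xi,\eta\in\T$ and all integers $i,j\ge0$ there are $v\in\R e_u$ and $v'\in\R e_s$ with
\[
L^{i+j}(\xi+v)=\eta+v'\ \text{ in }\T,\qquad |v|\le C_L\Lambda^{-i},\qquad |v'|\le C_L\Lambda^{-j}.
\]
\end{lemma}

\begin{proof}
Represent $L^{-j}\eta-L^i\xi$ by a vector $te_u-se_s\in[0,1)^2$. Then $L^i\xi+te_u=L^{-j}\eta+se_s$ in $\T$. Take $v=tL^{-i}e_u$ and $v'=sL^je_s$.
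\end{proof}

\subsection{Lengths of Arcs}

The homeomorphism $F$ carries the foliation by lines parallel to $e_u$ onto the unstable foliation of $f$, and so orients it. Let $w^u_F(\xi)$ be the positively oriented unit vector in $E^u_f(F(\xi))$, which depends continuously on $\xi$. Define $w^s_F$ in the same way, and put $\varphi_F=\log D_uf\circ F$. By Lemma \ref{lem:holder} we can fix a uniform $\beta\in(0,1)$ such that
\[
F,\quad F^{-1},\quad w^u_F,\quad w^s_F,\quad \varphi_F,\quad \log D_sf\circ F
\]
are all $\beta$-H\"older with uniform constants.

An \emph{unstable segment} is a compact line segment $J\subset\R^2$ parallel to $e_u$, considered up to integer translations. We write $|J|$ for its length, $\xi_J$ for its midpoint, and $\ell_F(J)$ for the length of the arc $F(J)$. Stable segments are defined likewise.

\begin{lemma}\label{lem:arcs}
Let $J$ be the segment from $\xi$ to $\xi+te_u$, where $0<t\le1$.
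\begin{enumerate}
\item[(a)] $F(\xi+te_u)-F(\xi)=\ell_F(J)\bigl(w^u_F(\xi)+O(t^\beta)\bigr)$.
\item[(b)] $ct^{1/\beta}\le\ell_F(J)\le Ct^\beta$.
\item[(c)] If $v\in\R^2$ and $|v|\le t^{2/\beta^2}$, then $\log\ell_F(J+v)=\log\ell_F(J)+O(t^\beta)$.
\item[(d)] If $n\ge0$, $|L^nJ|\le1$ and $\eta\in J$, then
\[
\log\ell_F(L^nJ)=\log\ell_F(J)+S_n\varphi_F(\eta)+O(|L^nJ|^\beta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), integrate the unit tangent vector along $F(J)$.

The chord on the left side of (a) has length between $ct^{1/\beta}$ and $Ct^\beta$, since $F^{\pm1}$ are H\"older. For $t$ below a uniform threshold, (a) shows that $\ell_F(J)$ is the length of this chord times $1+O(t^\beta)$. This gives (b) for such $t$. It also gives (c), because the chords of $F(J)$ and $F(J+v)$ differ by at most $C|v|^\beta\le Ct^{2/\beta}\le Ct^{1/\beta}t^\beta$. For $t$ above the threshold, (b) follows by subdividing $J$, and (c) follows from (b).

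Finally, $\ell_F(L^nJ)$ is the integral of $D_uf^n$ along $F(J)$. The function $\log D_uf^n\circ F=S_n\varphi_F$ varies on $J$ by at most $C\sum_{i<n}(\Lambda^it)^\beta\le C|L^nJ|^\beta$. This proves (d).
\end{proof}

\section{Proof of Main Theorem: The Construction}\label{sec:construction}

Let $f,g,h,N$ be as in Theorem \ref{thm:main}. For $N$ below any uniform threshold, the theorem holds with $\hN=\id$ and large enough $C_0,C_1,C_2$. We therefore assume that $N$ is large, and put
\begin{equation}\label{eq:scales}
k=\lfloor N/6\rfloor,\qquad r=\Lambda^{-k},\qquad \sigma=\beta^4/6,\qquad \varepsilon=r^{\sigma\beta},\qquad \alpha=\beta^2.
\end{equation}
Choose $F$ as in Section \ref{sec:prelim} and let $G=hF$. Then $GL=gG$, so Section \ref{sec:prelim} also applies to $g$ and $G$. The function $\varphi=\varphi_G-\varphi_F$ has uniformly bounded H\"older seminorm $|\varphi|_\beta$, and \eqref{eq:data} gives $S_N\varphi=0$ on $\fix(L^N)$. The periodic data enter the proof only through the following statement, whose proof is in Section \ref{sec:livsic}.

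\begin{theorem}[Finite Liv\v{s}ic Theorem]\label{thm:livsic}
Let $N\ge6$, and let $k,r$ be as in \eqref{eq:scales}. If $\varphi:\T\to\R$ is $\beta$-H\"older and $S_N\varphi=0$ on $\fix(L^N)$, then there is a function $u:\T\to\R$ with $u(0)=0$ such that
\begin{equation}\label{eq:livsic}
|u(\xi)+S_n\varphi(\xi)-u(\eta)|\le C|\varphi|_\beta\bigl(d(L^n\xi,\eta)^\beta+r^\beta\bigr)
\end{equation}
for all $\xi,\eta\in\T$ and $0\le n\le2k$.
\end{theorem}

Fix such a $u$ for our $\varphi$. The case $n=0$ gives
\begin{equation}\label{eq:u}
|u(\xi)-u(\eta)|\le C\bigl(d(\xi,\eta)^\beta+r^\beta\bigr),\qquad |u|\le C.
\end{equation}

\subsection{The Initial Conjugacy Along Leaves}

For an unstable segment $J$ with $r^2\le|J|\le1$, define
\[
R(J)=e^{-u(\xi_J)}\,\frac{\ell_G(J)}{\ell_F(J)}.
\]
Subtracting Lemma \ref{lem:arcs}(d) for $F$ from the same formula for $G$, and using \eqref{eq:livsic} with $\xi=\xi_J$ and $\eta=L^n\xi_J$, we get
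\begin{equation}\label{eq:invariance}
\log R(L^nJ)=\log R(J)+O\bigl(|L^nJ|^\beta+r^\beta\bigr)\qquad\text{if }r^2\le|J|\le|L^nJ|\le1.
\end{equation}
The condition on the lengths ensures that $0\le n\le2k$. Choosing $n$ with $\Lambda^{-1}<|L^nJ|\le1$ and using Lemma \ref{lem:arcs}(b), we see that $c\le R(J)\le C$. Hence \eqref{eq:invariance} also holds without the logarithms, and
\[
M:=\sup\{R(J): r^2\le|J|\le r\}\in[c,C].
\]

\begin{lemma}[Maximum Principle]\label{lem:max}
Every unstable segment $K$ with $r^\sigma\le|K|\le1$ satisfies $R(K)=M+O(|K|^\beta)$.
\end{lemma}

\begin{proof}
Put $t=|K|$. Since $R$ is bounded, we may assume that $t$ is below a small uniform threshold. Take a segment that attains the supremum $M$ up to $r^\beta$, and iterate it until its length lies in $(r/\Lambda,r]$. By \eqref{eq:invariance}, the resulting segment $I$ satisfies
\[
R(I)\ge M-Cr^\beta.
\]

We first find a subsegment of $I$ with an iterate very close to $K$. Let $j\geq0$ be the least integer with $C_L\Lambda^{-j}\le t^{2/\beta^2}$. Apply Lemma \ref{lem:connect} to $\xi_I$ and $\xi_K$, with this $j$ and with $i=k+j$. It gives $v,v'$ with $|v|\le rt^{2/\beta^2}$ and $|v'|\le t^{2/\beta^2}$. Let $J$ be the unstable segment with midpoint $\xi_I+v$ and length $rt\Lambda^{-2j}$, so that
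\[
L^{k+2j}J=K+v'.
\]
Since $t$ is small, $J$ lies in the middle third of $I$. Since moreover $\Lambda^{-j}\ge ct^{2/\beta^2}$ and $t\ge r^\sigma$, we have
\[
|J|\ge c\,rt^{1+4/\beta^2}\ge rt^{5/\beta^2}\ge r^2.
\]

Next we show that $R(J)$ is close to $M$. Put $\omega=\ell_F(J)/\ell_F(I)$. Apply Lemma \ref{lem:arcs}(d) to $I$ and $J$ with the same point $\eta\in J$, and then Lemma \ref{lem:arcs}(b). This gives
\[
\omega\ge c\,\frac{\ell_F(L^kJ)}{\ell_F(L^kI)}\ge c\,(|J|/r)^{1/\beta}\ge c\,t^{5/\beta^3}.
\]
The segment $I$ is the union of $J$ and two other segments. All three have length in $[r^2,r]$, so $R\le M$ on each. Arc length is additive, and $u$ varies by $O(r^\beta)$ on $I$ by \eqref{eq:u}. Therefore
\[
M-Cr^\beta\le R(I)\le\omega R(J)+(1-\omega)M+Cr^\beta.
\]
As $r^\beta\le t^{\beta/\sigma}=t^{6/\beta^3}$, it follows that
\[
0\le M-R(J)\le Cr^\beta/\omega\le Ct^{1/\beta^3}\le Ct^\beta.
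\]

Finally, \eqref{eq:invariance} gives $R(K+v')=R(J)+O(t^\beta)$, while Lemma \ref{lem:arcs}(c) and \eqref{eq:u} give $R(K)=R(K+v')+O(t^\beta)$.
\end{proof}

Put $a^u=Me^u$. By \eqref{eq:u} and $r^\beta\le\varepsilon$,
\begin{equation}\label{eq:a}
c\le a^u\le C,\qquad |a^u(\xi)-a^u(\eta)|\le C\bigl(d(\xi,\eta)^\beta+\varepsilon\bigr).
\end{equation}
If an unstable segment $K$ lies in the closed disk of radius $\delta\le1/2$ about $\xi\in\R^2$, then
\begin{equation}\label{eq:leafwise}
\ell_G(K)=a^u(\xi)\,\ell_F(K)+O\bigl(\delta^\beta\ell_F(K)+\varepsilon\bigr).
\end{equation}
For $|K|\ge r^\sigma$ this follows from Lemma \ref{lem:max} and \eqref{eq:a}. For $|K|<r^\sigma$, both lengths are $O(\varepsilon)$ by Lemma \ref{lem:arcs}(b).

The same argument applies to $f^{-1},g^{-1},L^{-1}$, with the same $F$ and $G$, by the second equality in \eqref{eq:data}. Thus Lemma \ref{lem:arcs}(a) holds for stable segments, with $w^s_F$ in place of $w^u_F$, and there is a function $a^s$ satisfying \eqref{eq:a} and, for stable segments, \eqref{eq:leafwise}.

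\subsection{A Taylor Expansion for the Initial Conjugacy}

For $x=F(\xi)$, define a matrix $A(x)$ by
\[
A(x)\,w^u_F(\xi)=a^u(\xi)\,w^u_G(\xi),\qquad A(x)\,w^s_F(\xi)=a^s(\xi)\,w^s_G(\xi).
\]
The angle bound in (A), the choice of $\beta$, and \eqref{eq:a} give
\begin{equation}\label{eq:A}
\|A(x)^{\pm1}\|\le C,\qquad \|A(x)-A(y)\|\le C\bigl(d(x,y)^\alpha+\varepsilon\bigr).
\end{equation}

\begin{lemma}\label{lem:taylor}
For $x,y\in\R^2$ with $|y-x|$ below a uniform threshold,
\[
h(y)=h(x)+A(x)(y-x)+O\bigl(|y-x|^{1+\alpha}+\varepsilon\bigr).
\]
\end{lemma}

\begin{proof}
Write $x=F(\xi)$ and $y=F(\xi+te_u+se_s)$. Then $\delta:=|t|+|s|\le C|y-x|^\beta$. Let $J^u$ be the segment from $\xi$ to $\xi+te_u$, and $J^s$ the segment from $\xi+te_u$ to $\xi+te_u+se_s$. Let $X_F=\operatorname{sgn}(t)\ell_F(J^u)$ and $Y_F=\operatorname{sgn}(s)\ell_F(J^s)$, and define $X_G,Y_G$ likewise. By Lemma \ref{lem:arcs}(a) and the H\"older continuity of the unit vector fields,
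\begin{align*}
y-x&=X_Fw^u_F(\xi)+Y_Fw^s_F(\xi)+O\bigl(\delta^\beta(|X_F|+|Y_F|)\bigr),\\
h(y)-h(x)&=X_Gw^u_G(\xi)+Y_Gw^s_G(\xi)+O\bigl(\delta^\beta(|X_G|+|Y_G|)\bigr).
\end{align*}
Since $\delta$ is small, the first line and the angle bound give $|X_F|+|Y_F|\le C|y-x|$. By \eqref{eq:leafwise}, the numbers $X_G-a^u(\xi)X_F$ and $Y_G-a^s(\xi)Y_F$ are then $O(\delta^\beta|y-x|+\varepsilon)$. Subtract $A(x)$ times the first line from the second, and use $\delta^\beta\le C|y-x|^\alpha$.
\end{proof}

\subsection{The New Conjugacy}

Fix an even $C^\infty$ function $\chi$ on $\R^2$, supported in the unit disk and with integral $1$. Define
\[
\rho=\varepsilon^{1/(1+\alpha)},\qquad \chi_\rho(x)=\rho^{-2}\chi(x/\rho),\qquad \hN=h*\chi_\rho.
\]
Like $h$, the map $\hN$ commutes with integer translations. So it descends to a $C^\infty$ map of $\T$ homotopic to the identity.

By Lemma \ref{lem:taylor}, on the disk of radius $\rho$ about $x$ the map $h$ differs by $O(\rho^{1+\alpha})$ from the affine map $y\mapsto h(x)+A(x)(y-x)$. Convolution with $\chi_\rho$ fixes affine maps, and $\|D^i\chi_\rho\|_{L^1}=O(\rho^{-i})$ for $i=0,1,2$. Hence, for every $x$,
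\begin{equation}\label{eq:mollified}
\hN(x)=h(x)+O(\varepsilon),\qquad D_x\hN=A(x)+O(\rho^\alpha),\qquad D^2_x\hN=O(\rho^{\alpha-1}).
\end{equation}

\begin{lemma}\label{lem:diffeo}
The map $\hN$ is a diffeomorphism of $\T$, and $\hN^{\pm1}$ are uniformly bounded in $C^{1+\alpha}$.
\end{lemma}

\begin{proof}
Since $N$ is large, \eqref{eq:A} and \eqref{eq:mollified} show that $D_x\hN$ is invertible and $\|(D_x\hN)^{\pm1}\|\le C$. So $\hN$ is a covering map of $\T$. It is homotopic to the identity, so it has one sheet.

We have $\|D_x\hN-D_y\hN\|\le Cd(x,y)^\alpha$ for all $x,y$. For $d(x,y)\le\rho$ this follows from the third estimate in \eqref{eq:mollified}. For $d(x,y)\ge\rho$ it follows from the second estimate and \eqref{eq:A}, since $\varepsilon\le\rho^\alpha$. The bound for the inverse follows from $D(\hN^{-1})=(D\hN)^{-1}\circ\hN^{-1}$.
\end{proof}

\section{Proof of Main Theorem: The $C^0$ Estimates}\label{sec:C0}

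Let $\lambda_0=\Lambda^{-\beta^5/36}$, so that $\varepsilon\le C\lambda_0^N$ by \eqref{eq:scales}. By \eqref{eq:mollified}, $d_{C^0}(h,\hN)\le C\varepsilon$. The map $\hN^{-1}$ is uniformly Lipschitz, so for $y=h(x)$ we have
\[
d\bigl(\hN^{-1}(y),h^{-1}(y)\bigr)=d\bigl(\hN^{-1}(h(x)),\hN^{-1}(\hN(x))\bigr)\le C\,d\bigl(h(x),\hN(x)\bigr)\le C\varepsilon.
\]
These are the two $C^0$ estimates of Theorem \ref{thm:main}.

\section{Proof of Main Theorem: The $C^1$ Estimates}\label{sec:C1}

As in \cite{OH24}, we interpolate between a small $C^0$ norm and a bounded $C^{1+\alpha}$ norm. Since $gh=hf$,
\[
d_{C^0}(f_N,f)\le C\,d_{C^0}(g\hN,\hN f)\le C\bigl(d_{C^0}(g\hN,gh)+d_{C^0}(hf,\hN f)\bigr)\le C\varepsilon.
\]
For suitable lifts, $\psi=f_N-f$ therefore satisfies $|\psi|\le C\varepsilon=C\rho^{1+\alpha}$. By Lemma \ref{lem:diffeo} and the chain rule, $D\psi$ is $\alpha$-H\"older with a uniform constant. So for every $x$ and every unit vector $v$,
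\[
\rho\,|D_x\psi\,v|\le|\psi(x+\rho v)-\psi(x)|+C\rho^{1+\alpha}\le C\rho^{1+\alpha}.
\]
Thus $d_{C^1}(f,f_N)\le C\rho^\alpha\le C\lambda_1^N$, where $\lambda_1=\lambda_0^{\alpha/(1+\alpha)}$. This completes the deduction of Theorem \ref{thm:main} from Theorem \ref{thm:livsic}.

\section{Proof of Theorem \ref{thm:livsic}}\label{sec:livsic}

The origin belongs to $\fix(L^N)$, so $\varphi(0)=0$. If $\varphi=0$ there is nothing to prove, so by scaling we may assume that $|\varphi|_\beta=1$. We begin with a form of the Anosov closing lemma.

\begin{lemma}\label{lem:closing}
Every $N$-periodic sequence $(\xi_i)_{i\in\Z}$ in $\T$ satisfies
\[
\Bigl|\sum_{i=0}^{N-1}\varphi(\xi_i)\Bigr|\le C\sum_{i=0}^{N-1}d(L\xi_i,\xi_{i+1})^\beta.
\]
\end{lemma}

\begin{proof}
Write $\xi_{i+1}=L\xi_i+v_i$, where $(v_i)$ is an $N$-periodic sequence in $\R^2$ with $|v_i|=d(L\xi_i,\xi_{i+1})$. Decompose $v_i=v_i^u+v_i^s$ along $e_u$ and $e_s$, and set
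\[
z_i=\sum_{j\ge0}L^{-j-1}v^u_{i+j}-\sum_{j\ge1}L^{j-1}v^s_{i-j}.
\]
Then $z_{i+N}=z_i$ and $z_{i+1}=Lz_i-v_i$. So $(\xi_i+z_i)$ is the orbit of a point of $\fix(L^N)$, and $\sum_{i=0}^{N-1}\varphi(\xi_i+z_i)=0$. On the other hand,
\[
|\varphi(\xi_i+z_i)-\varphi(\xi_i)|\le|z_i|^\beta\le C\sum_{j\in\Z}\Lambda^{-\beta|j|}|v_{i+j}|^\beta.
\]
Summing over $0\le i<N$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:livsic}]
For each $\xi\in\T$, Lemma \ref{lem:connect} with $i=j=k$ provides points $\xi^-$ and $\xi^+$ such that
\[
d(\xi^-,0),\quad d(L^{2k}\xi^-,\xi),\quad d(\xi^+,\xi),\quad d(L^{2k}\xi^+,0)
\]
are all at most $C_Lr$. Define $u(\xi)=S_{2k}\varphi(\xi^-)$ and $u^*(\xi)=S_{2k}\varphi(\xi^+)$.

Given $\xi,\eta$ and $0\le n\le2k$, repeat periodically the sequence
\[
\underbrace{\xi^-,\dots,L^{2k-1}\xi^-}_{2k},\quad
\underbrace{\xi,\dots,L^{n-1}\xi}_{n},\quad
\underbrace{\eta^+,\dots,L^{2k-1}\eta^+}_{2k},\quad
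\underbrace{0,\dots,0}_{N-4k-n}.
\]
This makes sense because $6k\le N$; the second and fourth blocks may be empty. Each block is an orbit segment. So there are at most four nonzero jumps in a period, and each has size at most $d(L^n\xi,\eta)+2C_Lr$. Since $\varphi(0)=0$, Lemma \ref{lem:closing} gives
\begin{equation}\label{eq:loop}
|u(\xi)+S_n\varphi(\xi)+u^*(\eta)|\le C\bigl(d(L^n\xi,\eta)^\beta+r^\beta\bigr).
\end{equation}
Taking $n=0$ and $\xi=\eta$ shows that $u^*(\eta)=-u(\eta)+O(r^\beta)$. Substituting this into \eqref{eq:loop} gives \eqref{eq:livsic}. Finally, subtracting a constant from $u$ does not affect \eqref{eq:livsic}, so we can arrange that $u(0)=0$.
\end{proof}

\end{document}
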